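\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Thermodynamic Limit and Fluctuations for Hecke Walks on $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hecke walk on $S_n$ is a sequence of random adjacent transpositions, each
reversible for the Mallows measure with parameter $q$. The number of steps,
their locations and their strengths are arbitrary. Examples are the
multi-species exclusion process in any environment, the colored stochastic
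six-vertex model, and multiplication in the Hecke algebra.
We calculate the limit shape of every such walk, when $q\to1$, from the motion
of a single card. We prove that its fluctuations are jointly Gaussian when
$(1-q)\sqrt n\to0$. Both conditions on $q$ are necessary.
Starr's limit for the Mallows model is the case of an infinitely long walk.
The proofs replace local equilibrium by convexity estimates for second class
particles. These also give a sub-Gaussian bound of the optimal order, uniformly
in $q$ and in the walk.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Think of $\pi\in S_n$ as a row of cards, with card $\pi_i$ at site $i$, and fix
$q\in[0,1]$. A \emph{step} $(i,p)$, where $1\le i<n$ and $0\le p\le1$, exchanges
the cards at $i$ and $i+1$ with probability
$$
p\quad\text{if }\pi_i>\pi_{i+1},\qquad\qquad pq\quad\text{if }\pi_i<\pi_{i+1}.
$$
A \emph{schedule} is a deterministic list of steps $(i_t,p_t)$, $1\le t\le T$.
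Performing them in order, from a deterministic permutation $\sigma$, gives a
\emph{Hecke walk}. Every step is reversible for the Mallows measure, which is
proportional to $q^{\mathrm{inv}(\pi)}$. Diaconis and Ram \cite{DR} observed that
the steps with $p=1$ are the generators of the Iwahori--Hecke algebra, and
Bufetov \cite{Buf} showed that many integrable particle systems are built from
them. We describe some of these in Section \ref{sec:app}.

The empirical measure of the final permutation $\pi$ is encoded by its height function
$$
C(x,y)\,=\,C_\pi(x,y)\,=\,|\{i\le x\,:\,\pi_i\le y\}|\,,\qquad 0\le x,y\le n\,.
$$
Starr \cite{Starr} found the limit of $C/n$ under the Mallows measure with
$q=1-\beta/n$, by solving a mean-field equation, the Liouville equation. That is
the equilibrium problem. We consider the same question out of equilibrium.

Answers are known for particular schedules. For the homogeneous weakly asymmetric
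exclusion process, the law of large numbers and the central limit theorem are due
to G\"artner \cite{Gar}, De Masi, Presutti and Scacciatelli \cite{DPS}, and Dittrich
and G\"artner \cite{DG}. For the homogeneous stochastic six-vertex model with rare
corners they are due to Borodin and Gorin \cite{BG} and Shen and Tsai \cite{ST}.
Corwin and Tsai \cite{CT} obtained a stochastic PDE limit for weakly inhomogeneous
rates. At fixed $q$, limit shapes for special families of schedules were found in
\cite{MPPY,Def,Tik}. At $q=1$ there is a general theory. Borcea, Br\"and\'en and
Liggett \cite{BBL} proved that symmetric exclusion preserves the strong Rayleigh
property. Hence each $C(x,y)$ is distributed as a sum of independent Bernoulli
variables, which gives concentration and a one-point central limit theorem for any
schedule \cite{Lig,Van}. For $q<1$ this representation is false in general, as an
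example in Section \ref{sec:proof} shows.

Our results hold for all schedules. Let $K(z,x)$ be the probability that card $1$,
if started at site $z$, ends at a site $\le x$. This card performs a random walk:
in step $(i,p)$ it moves from $i+1$ to $i$ with probability $p$, and from $i$ to
$i+1$ with probability $pq$. Write $[r]_q=(1-q^r)/(1-q)$ and $[r]_1=r$. For
$0<q\le1$ define the real number $G(x,y)$ by
\begin{equation}\label{eq:G}
[G(x,y)]_q\,=\,\sum_{z\,:\,\sigma_z\le y}q^{C_\sigma(z-1,y)}\,K(z,x)\,.
\end{equation}

\begin{thm}\label{thm:LLN}
For every Hecke walk with $0<q\le1$, and every $r>0$,
$$
\P\Big\{\max_{x,y}|C(x,y)-G(x,y)|>60(1-q)n+r\sqrt n\Big\}\,\le\,2n^2e^{-r^2/160}\,.
$$
Given $q_n\in(0,1]$, one has $\max|C-G|/n\to0$ in probability for every sequence
of Hecke walks with these parameters if and only if $q_n\to1$.
\end{thm}

\begin{thm}\label{thm:CLT}
Let $q_n\in(0,1]$ satisfy $(1-q_n)\sqrt n\to0$. Take any sequence of Hecke walks
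with these parameters, and any real coefficients with
$\sum_{x,y}|\alpha_n(x,y)|\le1$. Then
$$
Y_n\,=\,\frac1{\sqrt n}\sum_{x,y}\alpha_n(x,y)\big(C(x,y)-\E C(x,y)\big)
$$
satisfies $\E e^{\mathrm{i}\lambda Y_n}-e^{-\lambda^2\Var(Y_n)/2}\to0$ for every
$\lambda\in\R$. If $(1-q_n)\sqrt n\not\to0$, there are Hecke walks for which this
fails, with $\alpha_n$ supported on one point.
\end{thm}

Thus the values of the height function are jointly Gaussian on the scale $\sqrt n$,
with a possibly degenerate covariance. By summation by parts, so are the statistics
$\sum_if(i/n,\pi_i/n)$ for $f\in C^2([0,1]^2)$. Both theorems rest on the following
inequality.

\begin{thm}\label{thm:conc}
For every Hecke walk with $0\le q\le1$, and all $x,y$ and $\lambda\in\R$,
\begin{equation}\label{eq:subG}
\E\, e^{\lambda(C(x,y)-\E C(x,y))}\,\le\,e^{40y\lambda^2}\,.
\end{equation}
If $p_t(1+q)\le1$ for all $t$, then also
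\begin{equation}\label{eq:subP}
\E\, e^{\lambda C(x,y)}\,\le\,\exp\big((e^\lambda-1)\,\E C(x,y)\big)\,,
\end{equation}
and hence $\Var C(x,y)\le\E C(x,y)$. Inequality \eqref{eq:subP} remains true if each
step has its own $q_t\in[0,1]$, with $p_t(1+q_t)\le1$.
\end{thm}

Several ingredients of the proofs are old. The linear evolution of $\E q^C$ is
G\"artner's transform \cite{Gar}, or Sch\"utz's duality \cite{Sch}; see also
\cite{BG,CT}. The martingales of $q^C$ are the usual route to Gaussian fluctuations
\cite{DG,ST}. Following the label of a second class particle is an idea we take from
Bal\'azs and Sepp\"al\"ainen \cite{BS}. The passage from relative entropy to
exponential moments is Herbst's argument, including its version for self-bounding
functions \cite{BLM}.

The difficulty is that an arbitrary schedule has no time scale, no heat kernel
estimate and no local equilibrium, and $T$ is unbounded. What is new is to bound the
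required sums over $t$ by the total change of convex functions on the space of labels.
Before doing so, we show with a toy model where the two error terms in Theorem
\ref{thm:LLN} come from.

\section{Toy Model: The Turnstile}\label{sec:toy}

Fix $y$. Call the cards $\le y$ \emph{particles} and the others \emph{holes}. The
set of sites occupied by particles is a Markov chain by itself. In step $(i,p)$, a
particle which is alone on $\{i,i+1\}$ moves as card $1$ would.

Take $2m$ sites, with holes on the left half and particles on the right half. For
$j=1,\dots,m$ perform the following round. First make the step $(m,1/2)$. Then make
the steps $(i,1)$ for $i=m-1,m-2,\dots,j$, and then for $i=m+1,m+2,\dots,2m-j$.
By induction, before round $j$ the sites $j,\dots,m$ hold holes and the sites
$m+1,\dots,2m+1-j$ hold particles. With probability $1/2$ a particle crosses the middle
bond. In that case it is carried to $j$, and the hole is carried to $2m+1-j$.
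Otherwise the occupied set does not change.

So $C(m,m)$ is binomial with parameters $m$ and $1/2$, for every $q$. We will see
in Lemma \ref{lem:linear} that $q^G=\E q^C$. Writing $q=e^{-h}$, this gives
\begin{equation}\label{eq:toy}
\E C(m,m)-G(m,m)\,=\,m\,\frac{\ln\cosh(h/2)}{h}\,.
\end{equation}
The fraction is increasing in $h>0$, and is asymptotic to $h/8$ at $0$. Therefore
neither of the orders $\sqrt n$ and $(1-q)n$ can be improved.

\section{Second Class Particles}\label{sec:label}

In Sections \ref{sec:label}--\ref{sec:QV} we assume $0<q<1$ and put $\eps=1-q$. We
write $\E_t$, $\Var_t$ and $\Cov_t$ for conditioning on the walk up to time $t$.

Fix $x$ and $y=k\ge1$. Let $\eta(t)=\{X_1(t)<\dots<X_k(t)\}$ be the set of sites
occupied by particles. The particle at $X_a$ has \emph{label} $a$. Put
$$
N\,=\,C(x,k)\,=\,|\{a\,:\,X_a(T)\le x\}|\,.
$$
Call step $t$ \emph{empty}, \emph{single} or \emph{double} according to the number of
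particles on $\{i_t,i_t+1\}$ at time $t-1$. Only a single step can change $\eta$.
We will repeatedly use the following observation.
\begin{equation}\label{eq:obs}
\text{The two outcomes of a single step agree after the moving particle is deleted.}
\end{equation}

To understand deletion, restart the walk at time $t$ from $\eta$, with card $k$
placed at $X_a$. This card is a second class particle. The cards $<k$ form the
particle system started from $\eta\setminus\{X_a\}$. Its final count is $N-I$, where
$I$ indicates that card $k$ ends at a site $\le x$.

The label of card $k$ changes only in double steps. If such a step involves the labels
$j,j+1$, it goes from $j$ to $j+1$ with probability $p$, and from $j+1$ to $j$ with
probability $pq$. The transitions of $\eta$ do not depend on this label. Hence, given
the whole path of $\eta$, the label is a Markov chain with these transitions.
Let $U_a(t)$ be the conditional probability that $I=1$, given this path. Then
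$U_a(T)=\one\{a\le N\}$, and $U(t-1)=U(t)$ except in a double step, where
\begin{equation}\label{eq:U}
U_j(t-1)=U_j(t)-p\Delta,\qquad U_{j+1}(t-1)=U_{j+1}(t)+pq\Delta,\qquad
\Delta=U_j(t)-U_{j+1}(t).
\end{equation}

We now change coordinates so that $U$ becomes a positive measure. Let $\Pi_t$ be the
$k\times k$ identity matrix, except that in a double step its block on $j,j+1$ is
$$
\begin{pmatrix}1-pq&p\\ pq&1-p\end{pmatrix}.
$$
This matrix is known at time $t-1$. Its columns sum to one, and it fixes the vector
$\rho=(q^{j-1})_{j\le k}$. So, by Jensen's inequality, for every convex $g$ and every
vector $D\ge0$,
\begin{equation}\label{eq:Jensen}
\sum_j\rho_j\,g\big((\Pi_tD)_j/\rho_j\big)\,\le\,\sum_j\rho_j\,g(D_j/\rho_j)\,.
\end{equation}
Define
$$
\xi_j(T)=q^{j-N-1}\one\{j>N\},\qquad \xi(t)=\Pi_{t+1}\cdots\Pi_T\,\xi(T),\qquad
\ell_a(\xi)=\xi_a+\eps\sum_{j<a}\xi_j\,.
$$

\begin{lemma}\label{lem:xi}
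We have $1-U_a(t)=\ell_a(\xi(t))$, $\;0\le\xi_j(t)\le1$ and
$\eps\sum_j\xi_j(t)=1-q^{k-N}$. Moreover,
\begin{equation}\label{eq:delete}
\E\big[q^{N-I}\,\big|\,\text{path of }\eta\big]
=q^{k-1}+\eps\sum_j\theta_j\,q^N\xi_j(t),\qquad
\theta_j=\begin{cases}1&\text{if }j<a,\\0&\text{if }j=a,\\1/q&\text{if }j>a.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
At $t=T$ the two identities in the first sentence are geometric sums. Note that
$\ell_j(\xi)-\ell_{j+1}(\xi)=q\xi_j-\xi_{j+1}$. In a double step, $\Pi_t$ moves the
mass $p(q\xi_j-\xi_{j+1})$ from $j$ to $j+1$. This lowers $\ell_j$ by
$p(\ell_j-\ell_{j+1})$, raises $\ell_{j+1}$ by $pq(\ell_j-\ell_{j+1})$, and changes
neither the other $\ell_a$ nor the total mass. Comparing with \eqref{eq:U} gives both
identities by backward induction. Clearly $\xi\ge0$, so $\xi_a\le\ell_a(\xi)\le1$.
The left side of \eqref{eq:delete} equals $q^{N-1}(1-\eps\ell_a(\xi(t)))$. Substitute
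$1=q^{k-N}+\eps\sum_j\xi_j(t)$ to obtain the right side.
\end{proof}

\section{Concentration}

Let $\psi(\lambda)=\ln\E e^{\lambda N}$, and let $\E^\lambda$ denote expectation for
the walk reweighted by $e^{\lambda N-\psi(\lambda)}$. Put
$$
u_a(t)=\E^\lambda_tU_a(t),\qquad D(t)=\E^\lambda_t\xi(t),\qquad s=1-e^{-\lambda},\qquad
\varphi(u)=-\ln(1-su)-su\,.
$$
Then $u_a=1-\ell_a(D)$ and $D(t-1)=\Pi_t\E^\lambda_{t-1}D(t)$. On $[0,1]$ the function
$\varphi$ is nonnegative and nondecreasing, with $\varphi(0)=0$ and
$0\le\varphi''\le(e^{|\lambda|}-1)^2$. The relative entropy of the reweighted walk
has the following exact expression.

\begin{lemma}\label{lem:entropy}
Let $J_t=\E^\lambda_{t-1}\varphi(u_a(t))-\varphi(u_a(t-1))$ if step $t$ is single and
involves the label $a$. Let $J_t=0$ otherwise. Then
$\lambda\psi'(\lambda)-\psi(\lambda)=\sum_t\E^\lambda J_t$.
\end{lemma}

\begin{proof}
Let $H_t(\eta)=\E[e^{\lambda N}\,|\,\eta(t)=\eta]$, for any number of particles.
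By telescoping,
$$
\lambda\psi'-\psi\,=\,\sum_t\E^\lambda\ln\frac{H_t(\eta(t))}{H_{t-1}(\eta(t-1))}\,.
$$
Only single steps contribute. Since $e^{-\lambda I}=1-sI$, we have
$$
H_t(\eta(t)\setminus\{X_a(t)\})\,=\,(1-su_a(t))\,H_t(\eta(t))\,.
$$
In a single step involving $a$, the left side is the same at times $t-1$ and $t$,
because the step is empty for the reduced configuration. So the logarithm above equals
$\ln(1-su_a(t-1))-\ln(1-su_a(t))$. Its conditional mean is $J_t$, because
$\E^\lambda_{t-1}u_a(t)=u_a(t-1)$.
\end{proof}

To sum the $J_t$ we need one convex function which decreases under every $\Pi_t$, and
which is uniformly convex in each of the directions $\ell_a$. For $D\in[0,1]^k$ set
$$
g(w)=w-\ln(1+w),\qquad
\Lambda_b(D)=\eps\sum_{j=1}^kq^{j-b}g(q^{b-j}D_j),\qquad
\Phi=\sum_{b=1}^\infty(\Lambda_b+\Lambda_b^2)\,.
$$
The series and its first two derivatives converge geometrically.

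\begin{lemma}\label{lem:Phi}
We have $0\le\Phi(\Pi_tD)\le\Phi(D)$ and $\Phi(\xi(T))\le2k$. On $[0,1]^k$, the second
derivative of $\Phi$ in any direction $h\in\R^k$ satisfies $18\,\Phi''\ge\ell_a(h)^2$
for every $a$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Jensen}, applied to each $\Lambda_b\ge0$.
Since $g(w)\le\min(w,w^2)$,
$$
\Lambda_b(\xi(T))\,\le\,(1-q^{k-N})\min(1,q^{b-N-1})\,\le\,1\,.
$$
The sum over $b$ is at most $N+[k-N]_q\le k$, which gives the second claim.

For the third, put $w_{bj}=q^{b-j}D_j\le q^{b-j}$. Then
$$
\Lambda_b'=\eps\sum_j\frac{h_jw_{bj}}{1+w_{bj}},\qquad
\Lambda_b''=\eps\sum_j\frac{q^{b-j}h_j^2}{(1+w_{bj})^2},\qquad
\Phi''\ge\sum_bQ_b,\quad\text{where } Q_b=\Lambda_b''+2(\Lambda_b')^2\,.
$$
Keeping only $j=a$ and $b\ge a$ gives $\Phi''\ge h_a^2/4$. Next let
$\tau_b=\eps\sum_{j\ge b}h_j$. By the Cauchy--Schwarz inequality,
$$
(\tau_b-\Lambda_b')^2
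=\Big(\eps\sum_{j\ge b}\frac{h_j}{1+w_{bj}}-\eps\sum_{j<b}\frac{h_jw_{bj}}{1+w_{bj}}\Big)^2
\le\Lambda_b''\,\eps\Big(\sum_{j\ge b}q^{j-b}+\sum_{j<b}q^{b-j}\Big)\le2\Lambda_b''\,.
$$
Hence $\tau_b^2\le\frac52Q_b$, and so $|\tau_1-\tau_a|\le\sqrt{5\Phi''}$. Finally
$\ell_a(h)=h_a+\tau_1-\tau_a$, and $(2+\sqrt5)^2<18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
By continuity in $q$, it suffices to prove \eqref{eq:subG} for $0<q<1$. Let
$\kappa=18(e^{|\lambda|}-1)^2$. By Lemma \ref{lem:Phi}, the function
$\kappa\Phi-\varphi(1-\ell_a)$ is convex on $\{D\in[0,1]^k:\ell_a(D)\le1\}$.
In a single step, Jensen's inequality therefore gives
$$
J_t\,\le\,\kappa\big(\E^\lambda_{t-1}\Phi(D(t))-\Phi(D(t-1))\big)\,.
$$
In the other steps $J_t=0$ and the right side is nonnegative. Summing,
$\lambda\psi'-\psi\le2k\kappa$. For $|\lambda|\le1/40$ this implies
$(\psi/\lambda)'\le40k$, and integrating from $0$ gives \eqref{eq:subG}. For larger
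$|\lambda|$, \eqref{eq:subG} follows from $|N-\E N|\le k$.

The proof of \eqref{eq:subP} uses only \eqref{eq:U} and Lemma \ref{lem:entropy}, which
hold for arbitrary $q_t\in[0,1]$. If $p_t(1+q_t)\le1$, then \eqref{eq:U} preserves the
order $U_1\ge\dots\ge U_k$, so $u_1\ge\dots\ge u_k$ at all times. In a double step $u$
also obeys \eqref{eq:U}. Going backward in time, $u_j$ falls by $p\Delta\ge0$ and
$u_{j+1}$ rises by at most as much, without passing it. As $\varphi$ is convex and
nondecreasing, $\sum_a\varphi(u_a(t-1))\le\sum_a\varphi(u_a(t))$. In a single step, the
conditional mean increment of this sum is at least $J_t$, by Jensen's inequality for
the other labels. Therefore
$$
\lambda\psi'-\psi\,\le\,\E^\lambda\sum_a\varphi(u_a(T))\,=\,\varphi(1)\,\E^\lambda N
\,=\,(\lambda-s)\psi'\,.
$$
This says that $\psi(\lambda)/(e^\lambda-1)$ is nonincreasing. Its limit at $0$ is
$\E N$, which proves \eqref{eq:subP} for both signs of $\lambda$.
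\end{proof}

\section{The Linear Problem}

Let $f_t(z)$ be the probability that card $1$, placed at $z$ at time $t$, ends at a
site $>x$. Put
$$
d_a(t)\,=\,q^{a-1}f_t(X_a(t))\,,\qquad Z_t\,=\,\E_tq^N\,,\qquad G\,=\,G(x,k)\,.
$$

\begin{lemma}\label{lem:linear}
We have $d(T)=q^N\xi(T)$ and $d(t-1)=\Pi_t\E_{t-1}d(t)$. In a single step, only the
coordinate of the moving particle changes. Moreover,
$$
Z_t=q^k+\eps\sum_ad_a(t),\qquad Z_0=q^G,\qquad 0\le\E N-G\le60\eps n\,.
$$
\end{lemma}

\begin{proof}
The value of $d(T)$ is immediate. The functions $f_{t-1}$ and $f_t$ agree off
$\{i,i+1\}$, where $i=i_t$, while
$$
f_{t-1}(i)=(1-pq)f_t(i)+pqf_t(i+1),\qquad f_{t-1}(i+1)=pf_t(i)+(1-p)f_t(i+1)\,.
$$
In a single step these equations say $d_a(t-1)=\E_{t-1}d_a(t)$. In a double step they
say $d(t-1)=\Pi_td(t)$. So $q^k+\eps\sum_ad_a(t)$ is a martingale, with final value
$q^N$. Its initial value is $1-\eps\sum_aq^{a-1}K(X_a(0),x)=q^G$.

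By Jensen's inequality and \eqref{eq:subG},
$q^{\E N}\le q^G\le q^{\E N}e^{40n\ln^2q}$. Thus $0\le\E N-G\le40n\ln(1/q)$, which is
at most $60\eps n$ for $q\ge1/2$. For $q<1/2$ use $G\ge0$ and $N\le n$.
\end{proof}

From now on $c$ denotes an absolute constant, which may change from line to line. Define
$$
\delta=\eps\sqrt n,\qquad W_t=Z_t/Z_0,\qquad M_t=(W_t-1)/\eps\,.
$$

\begin{corollary}\label{cor:M}
Suppose that $q\ge1/2$ and $\delta\le1$. Then
\begin{enumerate}
\item[(a)] $\Var_t(q^N)\le c\delta^2Z_t^2$ and $\P\{\max_tW_t>2\}\le c\delta^2$;
\item[(b)] $W_t\le2W_{t-1}$ and $|M_t-M_{t-1}|\le2W_{t-1}$;
\item[(c)] $\|M_T+N-\E N\|_2\le c\delta\sqrt n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Applying \eqref{eq:subG} to the walk restarted at time $t$ gives
$\E_tq^{2N}\le q^{2\E_tN}e^{c\delta^2}\le Z_t^2e^{c\delta^2}$. Together with Doob's
inequality, this proves (a).

In a single step, let $\widetilde Z$ be the value of $Z_t$ for the reduced
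configuration in \eqref{eq:obs}. Since $I\in\{0,1\}$, both possible values of $Z_t$
lie in $[q\widetilde Z,\widetilde Z]$, and so does $Z_{t-1}$. This proves (b).

For (c), write $W_T=e^R$ with $R=(N-G)\ln q$. Lemma \ref{lem:linear} gives
$|R|\le2\eps|N-\E N|+c\delta^2$. By \eqref{eq:subG},
$\|e^R-1-R\|_2\le\|R^2e^{|R|}\|_2\le c\delta^2$ and
$\|R+\eps(N-\E N)\|_2\le c\delta^2$. Now divide by $\eps$.
\end{proof}

\section{The Quadratic Variation}\label{sec:QV}

The main step toward Theorem \ref{thm:CLT} is that the covariations of these
martingales are nearly deterministic.

\begin{proposition}\label{prop:QV}
Suppose that $q\ge1/2$ and $\delta\le1$. Let $M$ and $M'$ be the martingales attached
to two points $(x,y)$ and $(x',y')$. Put $\gamma_t=\Cov_{t-1}(M_t,M'_t)$ and
$A=\sum_t\gamma_t$. Then for every $r>0$,
$$
\P\{|A-\E A|>rn\}\,\le\,c\delta^2+\frac c{r^2}\Big(\delta+\frac{\ln n}{\sqrt n}\Big)\,.
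$$
\end{proposition}

We may assume $1\le y\le y'<n$. Keep the previous notation for $(x,y)$, with $k=y$.
For the second point we use the $k'=n-y'$ largest cards. Let $\eta'$ be their set of
sites, labelled from the right, and let
$$
N'\,=\,|\{i>x':\pi_i>y'\}|\,=\,C(x',y')+n-x'-y'\,.
$$
Reversing the order of both the sites and the cards turns a Hecke walk into a Hecke
walk. So the previous sections apply to $\eta'$ and $N'$, and we mark the resulting
objects with primes. The constant shift in $N'$ does not affect $W'$ or $M'$. The sets
$\eta$ and $\eta'$ are disjoint, and the pair is a Markov chain.

Note that $\gamma_t=0$ unless step $t$ is single for both $\eta$ and $\eta'$. In that
case let $a_t$ and $b_t$ be the two labels involved. Put
$\Gamma_{t,s}=\Pi_{t+1}\cdots\Pi_s$, and define two nonnegative $k\times k'$ matrices
$$
\mu^\pm_t\,=\,\E_t\sum_{s>t}\gamma_s^\pm\;(\Gamma_{t,s}e_{a_s})\otimes(\Gamma'_{t,s}e_{b_s})\,.
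$$
Here $\gamma^\pm$ are the positive and negative parts, and $e_a$ are the coordinate
vectors. The entries of $\mu_t^+-\mu_t^-$ sum to $V_t=\E_t\sum_{s>t}\gamma_s$.
The next lemma shows that each row or column obeys a much better bound than the total.

\begin{lemma}\label{lem:mu}
The total mass of $\mu_t^\pm$ is at most $cnW_tW'_t$. Each row sum and each column sum
is at most $c\sqrt n\,W_tW'_t$. Moreover,
\begin{equation}\label{eq:cov}
(\mu^+_t-\mu^-_t)(j,j')\,=\,\frac{\Cov_t\big(q^N\xi_j(t),\,q^{N'}\xi'_{j'}(t)\big)}{Z_0Z'_0}\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. By Lemma \ref{lem:linear}, $M^j_s=(\Gamma_{t,s}d(s))_j/Z_0$ is a martingale
for $s\ge t$, with final value $q^N\xi_j(t)/Z_0$. It changes only in single steps. If
step $s$ involves the label $a$, its increment is $\Gamma_{t,s}(j,a)(M_s-M_{s-1})$.
The same holds with primes, and \eqref{eq:cov} follows by summing conditional covariances.

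Since the columns of $\Gamma'$ sum to one, row $j$ of $\mu^+_t+\mu^-_t$ has sum
$$
\E_t\sum_{s>t}\big|\Cov_{s-1}(M^j_s,M'_s)\big|\,\le\,\big(\Var_tM^j_T\;\Var_tM'_T\big)^{1/2},
$$
by the Cauchy--Schwarz inequality. Corollary \ref{cor:M}(a) gives
$\Var_tM'_T\le cn(W'_t)^2$. As $0\le\xi_j\le1$, it also gives
$\Var_tM^j_T\le\E_tW_T^2\le cW_t^2$. Columns are treated in the same way. For the total
mass, replace $M^j$ by $M$.
\end{proof}

Given the past, the pair $(\eta(t),\eta'(t))$ has at most two possible values. If it
has two, let $v_t$ be the product of their probabilities. For a function $F$ of the
pair, write $\nabla F$ for the difference of its two values and $\Sigma F$ for their
sum. Define
$$
\mathcal D_t^\pm\,=\,v_t\sum_{j,j'}\frac{(\nabla\mu^\pm_t(j,j'))^2}{\Sigma\mu^\pm_t(j,j')}\,,
$$
with $0/0=0$. If there is only one value, put $\mathcal D^\pm_t=0$.

\begin{lemma}\label{lem:local}
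If $W_{t-1},W'_{t-1}\le2$, then
$\Var_{t-1}V_t\le c\sqrt n\,(\mathcal D^+_t+\mathcal D^-_t)$.
\end{lemma}

\begin{proof}
We may assume that there are two outcomes. Then the step is single for at least one of
$\eta,\eta'$, and double for neither. Delete from $\eta(t)$ and $\eta'(t)$ any point
lying in $\{i_t,i_t+1\}$. The reduced pair is the same for both outcomes. Let
$\widetilde V$ be the value of $\Cov(q^N,q^{N'})/(\eps^2Z_0Z_0')$ for the chain started
from the reduced pair at time $t$, keeping the constants $Z_0,Z_0'$ unchanged.

Realize this chain as in Section \ref{sec:label}. Put card $y$ on the point deleted from
$\eta$, and card $y'+1$ on the point deleted from $\eta'$, whenever these points exist.
Their labels change only in double steps of $\eta$ and of $\eta'$, respectively. No step
is double for both, and the transitions of the pair do not depend on the labels. So the
two labels are independent given the path of the pair. Hence \eqref{eq:delete} and
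\eqref{eq:cov} give, for each outcome,
$$
\widetilde V\,=\,\sum_{j,j'}\theta_j\theta'_{j'}\,(\mu^+_t-\mu^-_t)(j,j')\,.
$$
Here $\theta\equiv1$ if nothing was deleted from $\eta$, and likewise for $\theta'$.
The vectors $\theta,\theta'$ are the same for both outcomes, and $\nabla\widetilde V=0$.
Therefore
$$
\nabla V_t\,=\,\sum_{j,j'}(1-\theta_j\theta'_{j'})\,\nabla(\mu^+_t-\mu^-_t)(j,j')\,.
$$
The coefficient equals $1$ on the row and the column of the deleted labels. Elsewhere
its absolute value is at most $q^{-2}-1\le6\eps$. By Corollary \ref{cor:M}(b),
$W_t,W_t'\le4$ for both outcomes. So Lemma \ref{lem:mu} yields
$$
\sum_{j,j'}(1-\theta_j\theta'_{j'})^2\,\Sigma\mu^\pm_t(j,j')\,\le\,c(\sqrt n+\eps^2n)\,\le\,c\sqrt n\,.
$$
Since $\Var_{t-1}V_t=v_t(\nabla V_t)^2$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dissipation}
$\sum_t\E\,\mathcal D^\pm_t\le cn(\eps n+\ln n)$.
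\end{lemma}

\begin{proof}
Fix the sign and write $\mu_t=\mu_t^\pm$. Let $\nu$ be the probability vector
proportional to $\rho\otimes\rho'$, so that $\nu\ge q^n/n^2$. Let
$S(\mu)=\sum\mu\ln(\mu/\nu)$. Then $S\ge-1$ on nonnegative matrices, and
$S(\mu_T)=S(0)=0$. By definition,
$$
\mu_{t-1}\,=\,(\Pi_t\otimes\Pi'_t)\,\E_{t-1}\mu_t+\gamma_t^\pm\,e_{a_t}\otimes e_{b_t}\,.
$$
The matrix $\Pi_t\otimes\Pi_t'$ does not increase $S$, as in \eqref{eq:Jensen}. All
entries of $\mu_{t-1}$ are at most $cnq^{-n}$, by Lemma \ref{lem:mu} and
$WW'\le q^{-k-k'}$. By convexity, adding the last term therefore increases $S$ by at
most $L\gamma_t^\pm$, where $L=1+\ln(cn^3q^{-2n})\le c(\eps n+\ln n)$. On the other hand
$(w\ln w)''=1/w$, which gives
$\E_{t-1}S(\mu_t)-S(\E_{t-1}\mu_t)\ge\frac12\mathcal D^\pm_t$. Combining these,
$$
\tfrac12\mathcal D^\pm_t\,\le\,\E_{t-1}S(\mu_t)-S(\mu_{t-1})+L\gamma^\pm_t\,.
$$
Take expectations and sum. The total mass of $\mu_0$ is $\sum_t\E\gamma_t^\pm\le cn$,
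so the result is at most $1+cLn$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:QV}]
We have $A-\E A=\sum_t(V_t-\E_{t-1}V_t)$. Keep only the terms for which
$W_{t-1},W'_{t-1}\le2$. By Corollary \ref{cor:M}(a), this changes the sum with
probability at most $c\delta^2$. The remaining sum is a martingale. By Lemmas
\ref{lem:local} and \ref{lem:dissipation}, its variance is at most
$cn^{3/2}(\eps n+\ln n)$. Apply Chebyshev's inequality.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
By Lemma \ref{lem:linear}, and by continuity when $q=1$, we have
$0\le\E C-G\le60(1-q)n$ at every point. By \eqref{eq:subG},
$\P\{|C(x,y)-\E C(x,y)|>r\sqrt n\}\le2e^{-r^2/160}$. A union bound gives the inequality,
and hence the sufficiency of $q_n\to1$. Necessity follows from \eqref{eq:toy}, with
$m=\lfloor n/2\rfloor$.
\end{proof}

We use the following form of the martingale central limit theorem \cite[Chapter 3]{HH}.
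Consider a sequence of square integrable martingales started at $0$, with increments
$\Delta_t$. Suppose that $\sum_t\E_{t-1}\Delta_t^2$ tends in probability to a constant
$v$, and that $\sum_t\E_{t-1}[\Delta_t^2;|\Delta_t|>r]$ tends to $0$ in probability for
each $r>0$. Then the final values converge in law to the centered normal distribution
of variance $v$.

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Suppose that $\delta\to0$. The law of a given walk is continuous in $q$, so we may
assume $q_n<1$. By \eqref{eq:subG}, $\Var Y_n\le80$.

First let $\alpha_n$ be supported on at most $h$ points, with $h$ fixed. It suffices to
consider subsequences along which $\Var Y_n$ has a limit $v$. Consider the martingale
$-n^{-1/2}\sum\alpha_n(x,y)M_t^{(x,y)}$. By Corollary \ref{cor:M}(c), its final value
differs from $Y_n$ by $o(1)$ in $L^2$. By Proposition \ref{prop:QV}, its predictable
quadratic variation therefore tends to $v$ in probability. With probability tending to
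one, all the corresponding processes $W$ stay below $2$. On that event Corollary
\ref{cor:M}(b) bounds every possible increment by $4/\sqrt n$, so the Lindeberg sum
vanishes for large $n$. The martingale central limit theorem gives the claim.

For general $\alpha_n$, sample $h$ points independently with probabilities proportional
to $|\alpha_n|$. Give each the coefficient $\pm\|\alpha_n\|_1/h$, with the sign of
$\alpha_n$. Averaged over the sample, the squared $L^2$ distance between the resulting
statistic and $Y_n$ is at most $80/h$. Fix a sample which achieves this bound, and let
$n\to\infty$ and then $h\to\infty$.

For the converse, pass to a subsequence on which $\delta$ is bounded below. Let
$m=\lfloor n/4\rfloor$ and $y=2m$. Run two turnstiles from Section \ref{sec:toy}, on the
sites $1,\dots,2m$ and $2m+1,\dots,4m$. Afterwards $C(m,y)=B$ and $C(3m,y)=m+B'$, where
$B,B'$ are independent binomials. Now sweep the block $m+1,\dots,3m$ with $p=1/2$, until
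its particles are within $1/n$ of equilibrium in total variation, from any starting state.

The block contains $l=m+B'-B$ particles. In equilibrium, the number $J$ of them in its
left half satisfies
$$
\P\{J=j\}\,\propto\,q^{(m-j)(l-j)}\binom mj_q\binom m{l-j}_q\,,\qquad
\E q^J=\frac{q^m+q^l}{1+q^m}\,,
$$
conditionally on $B,B'$. The second formula is Lemma \ref{lem:linear} for the block, where
$K(z,m)=[m]_q/[2m]_q$ in equilibrium. Gaussian binomial coefficients are log-concave in
$j$, so each ratio $\P\{J=j+1\}/\P\{J=j\}$ is at most $q^2$ times the preceding one.
If $j_0$ is a mode, it follows that $\P\{J=j_0\pm r\}\le q^{r(r-1)}$. Since $\delta$ is
bounded below, the values $r>n^{1/3}$ contribute $o(1)$ both to the total probability and
to $\E q^{J-j_0}$. Thus $J=\log_q\E q^J+o(\sqrt n)$ in probability, and
$$
C(2m,y)\,=\,m+\log_q(q^B+q^{B'})+o(\sqrt n)\,.
$$
Pass to a further subsequence on which $\frac12\sqrt m\,\ln(1/q)\to\kappa\in(0,\infty]$.
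Then $(2C(2m,y)-3m)/\sqrt m$ converges in law to
$$
-\kappa^{-1}\ln\big(e^{-\kappa\zeta}+e^{-\kappa\zeta'}\big)\,,
$$
with $\zeta,\zeta'$ independent standard normal variables. For $\kappa=\infty$ this means
$\min(\zeta,\zeta')$, and in all cases it is within a constant of that minimum. The
logarithms of its upper and lower tails are asymptotic to $-r^2$ and $-r^2/2$,
respectively. So no translate of it is Gaussian.
\end{proof}

\section{Applications}\label{sec:app}

The estimates do not depend on the schedule, so all three theorems extend to limits of
Hecke walks at fixed $n$. The Mallows measure is such a limit, with $K(z,x)=[x]_q/[n]_q$.
In this case \eqref{eq:G} reads $[G]_q=[x]_q[y]_q/[n]_q$. For $q=1-\beta/n$ with
$\beta>0$, the rescaled height function therefore tends to the function $F$ given by
$$
1-e^{-\beta F(x,y)}\,=\,\frac{(1-e^{-\beta x})(1-e^{-\beta y})}{1-e^{-\beta}}\,.
$$
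Its density is $u=\partial_x\partial_yF=\beta e^{2\beta F-\beta x-\beta y}/(1-e^{-\beta})$,
so that $\partial_x\partial_y\ln u=2\beta u$. This is Starr's solution. Out of equilibrium
it is replaced by the following.

\begin{corollary}\label{cor:limit}
Suppose that $n(1-q_n)\to\beta\in(0,\infty)$, and that
$C_\sigma(\lfloor nx\rfloor,\lfloor ny\rfloor)/n\to F_0(x,y)$ on $[0,1]^2$. Suppose that
$K(\lceil nz\rceil,\lfloor nx\rfloor)\to\mathcal K(z,x)$ in $L^1(dz)$, for each $x$. Then
$C(\lfloor nx\rfloor,\lfloor ny\rfloor)/n\to F(x,y)$ uniformly, in probability, where
$$
1-e^{-\beta F(x,y)}\,=\,\beta\int_0^1\mathcal K(z,x)\,e^{-\beta F_0(z,y)}\,\partial_zF_0(z,y)\,dz\,.
$$
\end{corollary}

\begin{proof}
Equation \eqref{eq:G} says $1-q^G=\sum_z(q^{C_\sigma(z-1,y)}-q^{C_\sigma(z,y)})K(z,x)$.
After rescaling, the weights have densities bounded by $n(1-q)$, and converge weakly to
$-\partial_ze^{-\beta F_0(z,y)}\,dz$. Now apply Theorem \ref{thm:LLN}. The convergence is
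uniform because height functions are Lipschitz.
\end{proof}

Next consider the multi-species exclusion process in which the bond $(x,x+1)$ removes a
descent at rate $c_x(t)$ and creates one at rate $qc_x(t)$. The functions $c_x\ge0$ need
only be locally integrable. This is a limit of Hecke walks with small $p_t$, and $K$
solves
$$
\partial_tK(z,x)\,=\,c_x(t)\,\big[qK(z,x-1)-(1+q)K(z,x)+K(z,x+1)\big]\,.
$$
So for every vanishing asymmetry, in any environment and on any time scale, the
hydrodynamic limit reduces to this linear equation. The fluctuations are Gaussian as soon
as $(1-q)\sqrt n\to0$. At fixed $q$, \eqref{eq:subP} gives $\Var C\le\E C$ from every
deterministic initial condition. Taking $\lambda=\ln q$ there also locates the mean up to
a constant factor:
$$
G\,\le\,\E C\,\le\,\frac{\ln(1/q)}{1-q}\;G\,.
$$

A vertex of the colored stochastic six-vertex model is one step $(i,p)$, with $n$ the
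number of lines \cite{Buf}. Hence our theorems cover this model with a different $p$ at
each vertex, and with arbitrary deterministic boundary data. The central limit theorem
holds jointly in all colors.

Finally, let $\mathsf T_v$ be the product of the steps $(i,1)$ along a reduced word for
$v\in S_n$. These operators form the standard basis of the Hecke algebra. Started from the
decreasing permutation $w_0$, the walk $\mathsf T_v$ ends at $\tau=w_0v$ with probability
one. Then $G=C_\tau$, and \eqref{eq:G} can be solved for the kernel:
$$
K(n+1-y,x)\,=\,[C_\tau(x,y)]_q-q\,[C_\tau(x,y-1)]_q\,.
$$
Started instead from $\sigma=w_0u$, the walk ends at $w_0w$ with probability equal to the
coefficient of $\mathsf T_w$ in $\mathsf T_u\mathsf T_v$. Inserting this kernel in
\eqref{eq:G} therefore gives, for all $u$ and $v$, the shape on which the structure
constants of the Hecke algebra concentrate as $q\to1$. For $v=w_0$ the card moves from
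$z$ to the minimum of $n+1-z$ and a geometric variable of parameter $1-q$. Iterating this
kernel gives the shape after any number of the long systematic scans
$\mathsf T_{w_0}^2$ of Diaconis and Ram.

\end{document}
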